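\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thm}{Theorem}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\II{\mathcal{I}}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\rk{rk}

\title{A dimension-free quantum Wielandt inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a linear space of $D\times D$ matrices. Suppose that all matrices are spanned by the products of at most $\ell$ elements of $L$, and also by the products of exactly $k$ elements, for some $k$. Jia and Capel conjectured that the least such $k$ is $O(D\ell)$. We prove the stronger bound $3\ell^2+4\ell$, which is optimal up to a constant factor. The bound holds in every finite-dimensional algebra. For non-semisimple sets of matrices it replaces the previously known exponential estimate by $O(D^2)$.
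\end{abstract}

\section{Introduction}
This article is devoted to a conjecture of Jia and Capel \cite[Conjecture 3]{JC}, which compares two ways of measuring how fast a set of matrices generates the matrix algebra.

\begin{conjecture}
There is an absolute constant $c$ with the following property. Let $L\subset \Mat_D(\CC)$ be a linear space such that $L+L^2+\dots+L^\ell=\Mat_D(\CC)$. If some power of $L$ equals $\Mat_D(\CC)$, then $L^k=\Mat_D(\CC)$ whenever $k\geq cD\ell$.
\end{conjecture}

The power $L^k$ is the span of the products of exactly $k$ elements of $L$. The least possible $\ell$ is the \emph{length} of $L$, and the least $k$ with $L^k=\Mat_D(\CC)$ is its \emph{index} $\II$, called the Wie-length in \cite{JC}. Our conventions are fixed in Section \ref{sec:notation}. The best estimates known so far are $\II=O(D^2\ell)$, see \cite[Lemma 2]{JC}, and Shitov's bound $\II<(D+1)^2$, see \cite{ShitovGrowth}. Neither is better than quadratic in $D$, even for spaces of length two.

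Both invariants have a long history. The index is the number of sites that must be blocked to make a matrix product state injective \cite{PVWC}. It is also the number of iterations after which a quantum channel has full Kraus rank \cite{SPWC}. Upper bounds for it are known as quantum Wielandt inequalities, after \cite{Wielandt}. The length was studied by Paz \cite{Paz}, and Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} have recently shown that it is $O(D)$. Up to an error of one, the length of $L$ is the index of $L+\CC\cdot 1$. Thus the conjecture limits what can be gained by adding the identity to a set of Kraus operators.

The question makes sense when $\Mat_D(\CC)$ is replaced by any algebra. Subalgebras that are not semisimple, and may have no unit, arise from matrix product states with a boundary. Florido-Llin\`as, Alhambra, P\'erez-Garc\'ia and Cirac \cite[Theorem 8]{FAPC} proved a generalized quantum Wielandt inequality in this setting. Their blocking length contains the factor $2^b$, where $b\leq D$ is the number of diagonal blocks in a block triangular form of $L$.

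We show that the dimension plays no role.

\begin{thm}
Let $A$ be a finite-dimensional associative algebra over a field, and let $L\subset A$ be a linear space with $L+L^2+\dots+L^\ell=A$. If $L^k=A$ for some $k\geq2$, then $L^k=A$ for every $k\geq 3\ell^2+4\ell$.
\end{thm}

Combined with \cite{VGSA}, this proves the conjecture with $c=7$, and gives $\II<14D^2$ for every subalgebra of $\Mat_D(\CC)$. The orders $\ell^2$ and $D^2$ cannot be improved.

In the proof, linear dependencies between different powers of $L$ are written as polynomials in a central variable. A resultant argument shows that dependencies among the first $3\ell-1$ powers suffice. The main step turns this into a bound on the sum of the codimensions of $L,L^2,\dots$ in an arbitrary linear quotient of $A$. We take the quotient for which this sum is largest relative to its dimension, and use the dependencies to estimate it by the sums for other quotients.

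Two combinatorial precedents should be mentioned. Shen \cite{Shen} and Neufeld \cite{Neufeld} proved that a primitive digraph of diameter $d$ has exponent at most $d^2+1$. This covers, with a better constant, the case in which $A=\Mat_D(\CC)$ and $L$ is spanned by matrix units. Erd\H{o}s and Graham \cite{EG} proved that the exact order of an additive basis, when it exists, is at most quadratic in its order. We use neither result.

\section{Notation}\label{sec:notation}
Let $A\neq0$ be a finite-dimensional associative algebra over a field $\FF$. We do not require a unit. For linear spaces $U,W$ in an algebra, $UW$ denotes the span of all products $uw$ with $u\in U$, $w\in W$. Given a linear space $L\subset A$ that generates $A$, we use the following terms.
\begin{enumerate}
\item We put $L^1=L$, $L^{j+1}=L^jL$ and $L^{\leq j}=L^1+\dots+L^j$ for $j\geq1$. By convention $L^j=0$ for $j\leq 0$.
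\item The \emph{length} $\ell$ is the least $j$ with $L^{\leq j}=A$.
\item The space $L$ is \emph{primitive} if $L^k=A$ for all large $k$. Its \emph{index} $\II$ is then the least $k$ with $L^k=A$.
\end{enumerate}
If $L^k=A$ for a single $k\geq2$, then $LA=AL=A$, and so $L$ is primitive. Hence a primitive space satisfies $L^k=A$ for all $k\geq\II$, as well as
\begin{equation}\label{eq:window}
LA=AL=A^2=A\qquad\text{and}\qquad L^{k+1}+\dots+L^{k+\ell}=A\quad\text{for all }k\geq0.
\end{equation}
Primitivity has to be assumed: the span of the matrix units $E_{12},E_{21}$ generates $\Mat_2(\FF)$, but all its powers have dimension two.

In \cite{JC,Paz,VGSA} the definition of length allows the empty product. For a primitive subspace of $A=\Mat_D(\FF)$, the resulting number $\ell_0$ satisfies $\ell_0\leq\ell\leq\ell_0+1$, because $LA=A$. For $D\geq 2$ the choice therefore only affects the constant in the conjecture.

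We write $A[t]$ for the polynomials over $A$ in a central variable $t$, and $\FF[t]_{\leq j}$ for the scalar polynomials of degree at most $j$. Linear maps defined on $A$ are applied to elements of $A[t]$ coefficient by coefficient.

\section{A dimension-free Wielandt inequality}
Until Theorem \ref{thm:main}, we fix a primitive space $L\subset A$ of length $\ell\geq2$. Extension of scalars changes neither $\ell$ nor $\II$, so we take $\FF$ to be algebraically closed. For $d\geq1$ define
\begin{align*}
K_d&:=\{p\in A[t]:\ \deg p<d,\ p(1)=0\}=\bigoplus_{i=0}^{d-2}(t-1)t^iA,\\
R_d&:=\Big\{\sum_{i=0}^{d-1}a_it^i\in K_d:\ a_i\in L^{d-i}\text{ for all }i\Big\},\\
J_d&:=R_dA\subset K_d.
\end{align*}
The space $R_d$ records the linear dependencies between $L^d,\dots,L^1$. Directly from the definition,
\begin{equation}\label{eq:shift}
tR_d+LR_d+R_dL\subset R_{d+1}.
\end{equation}

\begin{lemma}\label{lem:basic}
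The spaces $J_d$ have the following properties.

\noindent (1) We have $J_d+tJ_d\subset J_{d+1}$ for all $d\geq1$, with equality if $d\geq\ell+1$.

\noindent (2) We have $K_d=K_\ell+J_d$ for all $d\geq\ell$.
\end{lemma}

\begin{proof}
(1) The inclusion follows from \eqref{eq:shift}, as $J_d=R_dLA$. Let $d\geq \ell+1$. Then $L^d\subset L^{\leq d-1}$, so every element of $L^d$ is the constant term of an element of $R_d$. Consequently every element of $L^{d+1}$ is the constant term of an element of $R_dL$. The elements of $R_{d+1}$ with zero constant term form $tR_d$. Thus $R_{d+1}=R_dL+tR_d$, and it remains to multiply by $A$ on the right.

(2) By \eqref{eq:window} we have $L\subset L^2+\dots+L^{\ell+1}$. So every element of $L$ is the coefficient of $t^\ell$ in an element of $R_{\ell+1}$. As $LA=A$, every element of $A$ is the coefficient of $t^\ell$ in an element of $J_{\ell+1}$. By (1), it is then the coefficient of $t^{d-1}$ in an element of $J_d$, for each $d\geq\ell+1$. This gives $K_d=K_{d-1}+J_d$ for such $d$. Since $J_{d-1}\subset J_d$, the claim follows by induction.
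\end{proof}

The next lemma is where we use primitivity in an essential way.

\begin{lemma}\label{lem:full}
We have $J_{3\ell-1}=K_{3\ell-1}$.
\end{lemma}

\begin{proof}
Put $e=2\ell-1$ and $G=AJ_e$. This is an $A$-subbimodule of $K_e$. We first show that $G=K_e$.

{\bf Step 1:} Let $\varphi:A\to\Mat_n(\FF)$ be a surjective algebra homomorphism, $n\geq1$. We claim that $\varphi(G)=\varphi(K_e)$.

Let $P_d\subset\FF[t]$ be the span of the entries of all polynomial matrices in $\varphi(J_d)$. Lemma \ref{lem:basic}(1) gives
\begin{equation}\label{eq:P}
P_d=P_{\ell+1}\,\FF[t]_{\leq d-\ell-1}\qquad\text{for }d\geq\ell+1.
\end{equation}
The elements of $P_{\ell+1}$ have degree at most $\ell$ and vanish at $1$. So we can write $P_{\ell+1}=(t-1)Q$ with a linear space $Q\subset\FF[t]_{\leq\ell-1}$. By Lemma \ref{lem:basic}(2) for $d=\ell+1$, some $q_1\in Q$ has degree exactly $\ell-1$.

For large $d$ we have $L^d=L^{d-1}=A$. Then $(t-1)A\subset R_d$, whence $t-1\in P_d$. By \eqref{eq:P}, the elements of $Q$ have no common root. The field is infinite, so some $q_2\in Q$ is nonzero at every root of $q_1$. Consider the Sylvester map
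$$\FF[t]_{\leq\ell-2}\oplus\FF[t]_{\leq\ell-2}\to\FF[t]_{\leq2\ell-3},\qquad (u_1,u_2)\mapsto u_1q_1+u_2q_2.$$
If $(u_1,u_2)$ is in the kernel, then $q_1$ divides $u_2$, which forces $u_2=u_1=0$. The two spaces have equal dimensions, so the map is onto. Hence $P_e=(t-1)\FF[t]_{\leq e-2}$ by \eqref{eq:P}. Multiplying by matrix units on both sides, we see that $\varphi(G)$ contains every matrix with entries in $P_e$. This proves the claim.

{\bf Step 2:} Let $N$ be the radical of $A$, so that $A/N$ is a product of full matrix algebras. The image of $G$ in $(A/N)[t]$ is stable under the central idempotents of $A/N$. It is therefore the sum of its projections to the factors, and Step 1 yields
$$K_e=G+(K_e\cap N[t]).$$
By Wedderburn's principal theorem, $A=S\oplus N$ for a subalgebra $S$. As $A=A^2\subset S+AN+NA$, we get $N=AN+NA$. Thus
$$K_e\cap N[t]=\bigoplus_{i=0}^{e-2}(t-1)t^iN=K_eN+NK_e.$$
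It follows that the bimodule $M=K_e/G$ satisfies $M=MN+NM$. Iterating this equality $2s$ times gives $M\subset MN^s+N^sM$. Since $N$ is nilpotent, $M=0$.

{\bf Step 3:} By \eqref{eq:shift} and Lemma \ref{lem:basic}(1),
$$K_\ell\subset K_e=AJ_e=\sum_{j=1}^{\ell}L^jJ_e\subset\sum_{j=1}^\ell J_{e+j}=J_{3\ell-1}.$$
Lemma \ref{lem:basic}(2) now completes the proof.
\end{proof}

From here on we put
$$m:=3\ell-1.$$
The maps $\pi$ below are arbitrary linear maps, which need not respect multiplication.

\begin{lemma}\label{lem:sum}
Let $\pi$ be a linear map of rank $r$ defined on $A$, and let $c_d=\dim\pi(K_d)-\dim\pi(J_d)$. Then
$$\sum_{d=1}^{m}c_d\leq\frac{(\ell-1)(3\ell-1)}{2}\,r.$$
\end{lemma}

\begin{proof}
We have $\dim\pi(K_d)=(d-1)r$, so the terms with $d\leq\ell$ contribute at most $\ell(\ell-1)r/2$.

Put $U_d=\pi(J_d)$. For $d\geq\ell+1$ we have $U_{d+1}=U_d+tU_d$ by Lemma \ref{lem:basic}(1). Hence multiplication by $t$ induces a surjection $U_{d+1}/U_d\to U_{d+2}/U_{d+1}$. So the sequence $\dim U_d$ is concave for $d\geq\ell+1$, and the sequence $c_d$ is convex there. Further, $c_{\ell+1}\leq\dim\pi(K_\ell)=(\ell-1)r$ by Lemma \ref{lem:basic}(2), and $c_m=0$ by Lemma \ref{lem:full}. By convexity, the $2\ell-1$ terms with $\ell+1\leq d\leq m$ contribute at most $(2\ell-1)(\ell-1)r/2$.
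\end{proof}

We now measure how far the powers of $L$ are from filling a quotient of $A$. For a linear map $\pi$ defined on $A$ and an integer $k$, set
$$\delta_k(\pi):=\rk\pi-\dim\pi(L^k),\qquad g(\pi):=\sum_{k\geq1}\delta_k(\pi).$$
The sum is finite because $L$ is primitive. Since $\delta_k(\pi)=\rk\pi$ for $k\leq0$, we have
\begin{equation}\label{eq:translate}
\sum_{k\geq1}\delta_{k-i}(\pi)=g(\pi)+i\rk\pi\qquad\text{for all }i\geq0.
\end{equation}

\begin{lemma}\label{lem:gaps}
Every linear map $\pi$ defined on $A$ satisfies
$$g(\pi)\leq\frac{3\ell^2+4\ell-5}{2}\,\rk\pi.$$
\end{lemma}

\begin{proof}
{\bf Step 0:} The integers $\rk\pi$ and $g(\pi)$ are bounded by $\dim A$ and $\II\dim A$ respectively. So the ratio $g(\pi)/\rk\pi$ takes finitely many values on nonzero maps. Let $\mu$ be the largest one. Fix a surjective map $\pi:A\to Y$ that attains it, and put $r=\dim Y>0$. Thus
\begin{equation}\label{eq:max}
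g(\pi)=\mu r,\qquad g(\pi')\leq\mu\rk\pi'\quad\text{for every linear map $\pi'$ defined on $A$.}
\end{equation}
The space $W=\pi(K_m)$ consists of all polynomials over $Y$ of degree less than $m$ that vanish at $1$. Its dimension is $(m-1)r$. For $k\geq1$ define
$$B_k:=\Big\{\sum_{i=0}^{m-1}y_it^i\in W:\ y_i\in\pi(L^{k-i})\text{ for all }i\Big\}.$$
We have $B_k=W$ for large $k$. We shall estimate from both sides the number
$$\Sigma:=\sum_{k\geq1}\dim(W/B_k).$$

{\bf Step 1:} The space $B_k$ is the kernel of the summation map $\bigoplus_{i=0}^{m-1}\pi(L^{k-i})\to Y$. If $\varepsilon_k$ is the dimension of the cokernel of this map, then
$$\dim(W/B_k)=\sum_{i=0}^{m-1}\delta_{k-i}(\pi)-\varepsilon_k.$$
Always $\varepsilon_k\leq r$. Moreover $\varepsilon_k=0$ for $k\geq\ell$, by \eqref{eq:window} and because $m\geq\ell$. Summing over $k$ with the help of \eqref{eq:translate} and \eqref{eq:max}, we get
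\begin{equation}\label{eq:lower}
\Sigma\geq m\mu r+\binom m2r-(\ell-1)r.
\end{equation}

{\bf Step 2:} Concatenate bases of $R_1,R_2,\dots,R_m$, in this order, into a list $p_1,\dots,p_h$. Put $d_s=d$ if the $s$-th entry of the list comes from the basis of $R_d$. Let $W_0=0$ and
$$W_s:=\pi(p_1A+\dots+p_sA).$$
By Lemma \ref{lem:full}, this increasing chain ends with $W_h=W$. Consider the surjective linear maps
$$\pi_s:A\to W_s/W_{s-1},\qquad a\mapsto\pi(p_sa)+W_{s-1},$$
and let $r_s=\rk\pi_s$. Then $\sum_sr_s=(m-1)r$.

The coefficient of $t^i$ in $p_s$ belongs to $L^{d_s-i}$. Hence $\pi(p_sL^{k-d_s})\subset B_k\cap W_s$ for every $k\geq1$. So the image of $B_k\cap W_s$ in $W_s/W_{s-1}$ contains $\pi_s(L^{k-d_s})$. The dimensions of these images add up to $\dim B_k$, and therefore
$$\dim(W/B_k)\leq\sum_{s=1}^h\delta_{k-d_s}(\pi_s).$$
We sum over $k$ and apply \eqref{eq:translate} and \eqref{eq:max} to each $\pi_s$:
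\begin{equation}\label{eq:upper}
\Sigma\leq\sum_{s=1}^h\big(g(\pi_s)+d_sr_s\big)\leq(m-1)\mu r+\sum_{s=1}^hd_sr_s.
\end{equation}

{\bf Step 3:} For $1\leq d\leq m$, the sum of the $r_s$ with $d_s\leq d$ equals $\dim\pi(J_1+\dots+J_d)=\dim\pi(J_d)$. In the notation of Lemma \ref{lem:sum} this is $(d-1)r-c_d$. Hence
$$\sum_{s=1}^hd_sr_s=\sum_{d=0}^{m}\ \sum_{s:\,d_s>d}r_s=(m-1)r+\sum_{d=1}^m\big((m-d)r+c_d\big)=(m-1)r+\binom m2r+\sum_{d=1}^mc_d.$$
The quantity $\mu r$ occurs $m$ times in \eqref{eq:lower}, but only $m-1$ times in \eqref{eq:upper}. Comparing the two inequalities gives
$$\mu r\leq(\ell-1)r+(m-1)r+\sum_{d=1}^mc_d.$$
By Lemma \ref{lem:sum} we conclude that
\[\mu\leq(\ell-1)+(3\ell-2)+\frac{(\ell-1)(3\ell-1)}2=\frac{3\ell^2+4\ell-5}{2}.\qedhere\]
\end{proof}

The last step is a linear form of the classical argument that the conductor of a numerical semigroup is at most twice the number of its gaps.

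\begin{theorem}\label{thm:main}
Let $L$ be a primitive subspace of length $\ell$ in a finite-dimensional algebra $A$ over any field. Then $\ell\leq\II\leq3\ell^2+4\ell$.
\end{theorem}

\begin{proof}
The lower bound is clear, and $\ell=1$ means $\II=1$. So let $\ell\geq2$, and extend scalars to the algebraic closure. Suppose that $L^k\neq A$ for some $k\geq2$. Choose a nonzero linear functional $f$ on $A$ that vanishes on $L^k$. Since $A^2=A$, the bilinear form $(a,b)\mapsto f(ab)$ has rank $r>0$. Let $\pi$ and $\pi'$ be the quotient maps by its left and right kernel. The form induces a perfect pairing between the $r$-dimensional spaces $\pi(A)$ and $\pi'(A)$.

For $1\leq i\leq k-1$ the subspaces $\pi(L^i)$ and $\pi'(L^{k-i})$ are orthogonal. Their dimensions add up to at most $r$, that is, $\delta_i(\pi)+\delta_{k-i}(\pi')\geq r$. Summing over $i$ and using Lemma \ref{lem:gaps}, we obtain
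$$(k-1)r\leq g(\pi)+g(\pi')\leq(3\ell^2+4\ell-5)r.$$
Hence $k<3\ell^2+4\ell$.
\end{proof}

To return to matrices we use the following result \cite[Theorem 1.1]{VGSA}: if a set generates $\Mat_n(\FF)$ as a unital algebra, where $n\geq1$ and $\FF$ is any field, then the products of at most $3n/\sqrt2-2$ of its elements, including the empty product, span $\Mat_n(\FF)$. The passage to subalgebras is the standard block triangular argument, cf.~\cite{Markova}.

\begin{corollary}\label{cor:matrices}
Let $A$ be any nonzero subalgebra of $\Mat_D(\FF)$ and let $L\subset A$ be primitive of length $\ell$. Then
$$\II\leq7D\ell\qquad\text{and}\qquad\II<14D^2.$$
In particular, the conjecture of Jia and Capel is true.
\end{corollary}

\begin{proof}
We may assume that $\FF$ is algebraically closed. Let $0=V_0\subsetneq\dots\subsetneq V_b=\FF^D$ be a maximal chain of $L$-invariant subspaces, and put $D_i=\dim V_i/V_{i-1}$. By Burnside's theorem, $L$ and the identity generate all endomorphisms of $V_i/V_{i-1}$. Let $s_i=\lfloor3D_i/\sqrt2\rfloor-1\geq1$, and let $w_i$ be any product of $s_i$ elements of $L$. By the result just quoted, there is $u_i\in\FF\cdot1+\sum_{1\leq j<s_i}L^j$ with $(w_i-u_i)V_i\subset V_{i-1}$. Thus
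$$(w_1-u_1)\cdots(w_b-u_b)=0.$$
Expanding the product shows that $L^s\subset\FF\cdot1+\sum_{1\leq j<s}L^j$ for $s=s_1+\dots+s_b$. Hence $L^{s+1}\subset L^{\leq s}$, so $L^{\leq s}=A$ and
$$\ell\leq s\leq 3D/\sqrt2-1.$$
This gives $3\ell^2+4\ell<3(\ell+1)^2\leq27D^2/2$. It also gives $3\ell+4\leq9D/\sqrt2+1\leq7D$ for $D\geq2$, while $\ell=\II=1$ for $D=1$. Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
The quadratic order in Theorem \ref{thm:main} is attained for all $2\leq\ell\leq D$. Take Wielandt's digraph \cite{Wielandt}, which has the arcs $1\to2\to\dots\to\ell$, $\ell\to1$ and $\ell\to2$. Fix a surjection $\kappa:\{1,\dots,D\}\to\{1,\dots,\ell\}$, and let $L$ be spanned by the matrix units $E_{uv}$ for which $\kappa(u)\to\kappa(v)$ is an arc. Then $L^k$ is spanned by those $E_{uv}$ for which there is a walk with $k$ arcs from $\kappa(u)$ to $\kappa(v)$. So $L$ has length $\ell$ in $\Mat_D(\FF)$, and its index is the exponent of the digraph, namely $(\ell-1)^2+1$. The case $\ell=D$ shows that neither bound in Corollary \ref{cor:matrices} can be improved uniformly by more than a constant factor.
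\end{remark}

\begin{remark}
Only Corollary \ref{cor:matrices} depends on \cite{VGSA}, and the conjecture can also be deduced without that paper. For $A=\Mat_D(\CC)$, multiplying Theorem \ref{thm:main} by the bound $\II<(D+1)^2$ of \cite{ShitovGrowth} gives $\II^2<7\ell^2(D+1)^2$. For arbitrary subalgebras, Theorem \ref{thm:main} and the length bound $2D\log_2D+4D$ of \cite{ShitovLength} already give $\II=O(D^2\log^2D)$.
\end{remark}

\begin{remark}
We have not determined the best constant. By Theorem \ref{thm:main} and Remark \ref{rem:sharp}, the least $C$ such that $\II\leq(C+o(1))\ell^2$ for all primitive spaces lies between $1$ and $3$. For digraphs it equals $1$ by \cite{Neufeld,Shen}, and we do not know whether this remains true in general.
\end{remark}

\end{document}
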